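\documentclass[a4paper,11pt]{article}

\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{titlesec}
\usepackage{enumitem}

\numberwithin{equation}{section}
\titleformat{\section}[block]{\bfseries\filcenter}{{\upshape\thesection\enspace}}{.5em}{}
\titleformat{\subsection}[block]{\filcenter}{{\upshape\thesubsection\enspace}}{.5em}{}
\setlist{nosep}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cadlag}{c\`{a}dl\`{a}g}
\newcommand{\Comp}{\widetilde{\Phi_{\vartheta}}}
\newcommand{\Dual}{(\widetilde{\Phi_{\vartheta}})'_{\beta}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assu}[theo]{Assumption}
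\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\title{\Large A Short Proof and a Correction of the Regularization Theorem for Cylindrical Processes in the Dual of a Nuclear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fonseca-Mora's regularization theorem asserts that a locally equicontinuous cylindrical process in the dual of a nuclear space has a continuous or \cadlag{} version as soon as its one-dimensional projections do. We show that this is false as stated, even for a complete ultrabornological nuclear space. We give a short proof of the full conclusion under a corrected hypothesis, which we also show to be necessary. The proof therefore covers every process for which the conclusion is true. In particular it yields the original statement for nuclear Fr\'{e}chet spaces, their countable inductive limits, and the usual spaces of distributions.
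\end{abstract}

\section{Introduction}

A random distribution is often given only through its action on test functions, that is, as a linear map $X$ from a space $\Phi$ into the real random variables. It\^{o} and Nawata \cite{IN} proved that if $\Phi$ is nuclear and $X$ is continuous in probability, then $X$ comes from a random element of the dual $\Phi'$. When $X$ depends on time, one also wants the path regularity of the real processes $X(\phi)$ to pass to the $\Phi'$-valued process. Mitoma \cite{Mitoma} obtained this for nuclear Fr\'{e}chet spaces. Martias \cite{Martias} treated separable nuclear spaces under a continuity assumption that is uniform in time.

The main theorem of Fonseca-Mora \cite[Theorem 3.2]{FM} concerns an arbitrary nuclear space. Besides the regularity of each $X(\phi)$, it assumes only that for all $T,\epsilon>0$,
\[
\sup_{t\le T}\,\Prob\bigl(\abs{X_t(\phi)}>\epsilon\bigr)\longrightarrow 0\qquad\text{as }\phi\to0 .
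\]
Our aim is a simpler proof of that theorem. \emph{It cannot be proved in the generality in which it is stated, because it is false}; Example \ref{examSequences} is an elementary counterexample. What we prove is that its conclusion holds if and only if the supremum can be moved inside the probability:
\[
\Prob\Bigl(\,\sup_{t\le T}\abs{X_t(\phi)}>\epsilon\Bigr)\longrightarrow 0\qquad\text{as }\phi\to0 .
\]
The nuclear space remains arbitrary and no part of the conclusion is weakened. The two conditions are equivalent on a large class of spaces, which contains all the examples listed in \cite{FM}. On those spaces we recover the theorem exactly as stated.

The proof has two ingredients. A Gaussian averaging argument, due for a single measure to Umemura \cite{Umemura}, shows that with high probability one deterministic semi-norm dominates all the functionals $X_t$, $t\le T$, on a dense subspace. The version is then their extension by continuity. Its paths stay locally in compact sets, where strong and coordinatewise convergence coincide.

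Section \ref{sectionPrelim} fixes the notation and the statement under discussion. Section \ref{sectionMain} contains the corrected theorem, its proof, the cases in which the original hypothesis suffices, and a comparison with earlier proofs. The counterexamples are in Section \ref{sectionCounter}, which can be read directly after Section \ref{sectionPrelim}.

\section{Preliminaries}\label{sectionPrelim}

\subsection{Nuclear Spaces}

All vector spaces are real, and $\Phi$ is a nuclear space with strong dual $\Phi'_\beta$. We write $f[\phi]$ for the value of $f\in\Phi'$ at $\phi\in\Phi$. For a continuous Hilbertian semi-norm $p$ on $\Phi$, let $\Phi_p$ be the Hilbert space obtained by completing $\Phi/\ker p$. Its dual $\Phi'_p$ is identified with the space of $p$-continuous linear functionals on $\Phi$. If $p\le q$, we write $i_{p,q}:\Phi_q\to\Phi_p$ for the canonical map.

We use nuclearity in the following standard form (see \cite{Pietsch}). The continuous Hilbertian semi-norms generate the topology, and for each such $p$ there is another one $q\ge p$ for which $i_{p,q}$ is Hilbert--Schmidt. In particular every $\Phi_p$ is separable. Multiplying $q$ by a large constant makes $\norm{i_{p,q}}_{HS}$ as small as we wish.

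By a \emph{countably Hilbertian topology} we mean the topology $\vartheta$ generated by an increasing sequence $\{q_n\}$ of continuous Hilbertian semi-norms on $\Phi$. It is thus weaker than the given topology, as is the one constructed in \cite{FM}. The space $\Phi_\vartheta=(\Phi,\vartheta)$ is separable and pseudo-metrizable. Its Hausdorff completion $\Comp$ is a Fr\'{e}chet space with dual $\bigcup_n\Phi'_{q_n}$. The inclusions
\begin{equation}\label{eqInclusions}
\Phi'_{q_n}\longrightarrow\Dual\longrightarrow\Phi'_\beta
\end{equation}
are continuous, being the transposes of the continuous maps $\Phi\to\Comp\to\Phi_{q_n}$.

\subsection{Cylindrical Processes and Their Versions}

Fix a complete probability space $(\Omega,\mathscr F,\Prob)$, and give $L^0=L^0(\Omega,\mathscr F,\Prob)$ the topology of convergence in probability. A \emph{cylindrical process} is a family $X=\{X_t\}_{t\ge0}$ of linear maps $X_t:\Phi\to L^0$. Random variables with values in a topological space are required to be Borel measurable. A $\Phi'_\beta$-valued process $Y$ is a \emph{version} of $X$ if $Y_t[\phi]=X_t(\phi)$ a.s.\ for each $t$ and $\phi$. It is \emph{regular} if for each $t$ there is a countably Hilbertian topology for which the functional $Y_t$ is a.s.\ continuous.

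Consider the following properties of $X$.
\begin{itemize}[leftmargin=3.5em]
\item[(H1)] Every real process $X(\phi)=\{X_t(\phi)\}_{t\ge0}$ admits a continuous (resp.\ \cadlag) version.
\item[(H2)] For each $T>0$, the maps $X_t:\Phi\to L^0$, $t\le T$, are equicontinuous.
\item[(R)] For some countably Hilbertian topology $\vartheta$, $X$ has a version $Y$ that is a continuous (resp.\ \cadlag) process in $\Dual$.
\end{itemize}
Theorem 3.2 of \cite{FM} claims that (H1) and (H2) imply (R). It adds that $Y$ is then a regular continuous (resp.\ \cadlag) process in $\Phi'_\beta$, and is the only such version up to indistinguishability.

Under (H1) we can normalize $X$ in a convenient way. For each element $\phi$ of an algebraic basis of $\Phi$, choose a version of $X(\phi)$ all of whose paths are continuous (resp.\ \cadlag), and extend by linearity. (This device is standard; see for instance \cite[Section 4]{Ober}.) The maps $X_t:\Phi\to L^0$ are unchanged, but now \emph{for every $\omega$, $X_t(\phi)(\omega)$ is linear in $\phi$ and continuous (resp.\ \cadlag) in $t$}. Put
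\[
\norm{X(\phi)}_T=\sup_{t\le T}\abs{X_t(\phi)} .
\]
For fixed $\phi$ this is a finite random variable, which up to a null set does not depend on the choices made. For fixed $\omega$ it is a semi-norm in $\phi$, and so is continuous on finite-dimensional subspaces. The corrected hypothesis is:
\begin{itemize}[leftmargin=3.5em]
\item[(H2$^*$)] For each $T>0$, $\norm{X(\phi)}_T\to0$ in probability as $\phi\to0$ in $\Phi$.
\end{itemize}

\section{The Corrected Regularization Theorem}\label{sectionMain}

\begin{assu}
In this section $X$ is a cylindrical process that satisfies \textup{(H1)} and is normalized as above.
\end{assu}

\begin{theo}[Regularization Theorem]\label{theoMain}
Property \textup{(R)} holds if and only if \textup{(H2$^*$)} holds. In that case $Y$ is also a regular continuous (resp.\ \cadlag) process in $\Phi'_\beta$, and every version of $X$ with these properties is indistinguishable from $Y$.
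\end{theo}

The proof needs a single estimate.

\begin{lemm}\label{lemmDomination}
Assume \textup{(H2$^*$)} and let $T,\epsilon>0$. There is a continuous Hilbertian semi-norm $q$ such that, for every subspace $E\subseteq\Phi$ of at most countable dimension,
\begin{equation}\label{eqDomination}
\Prob\bigl(\norm{X(\phi)}_T>q(\phi)\text{ for some }\phi\in E\bigr)\le8\epsilon .
\end{equation}
\end{lemm}

\begin{proof}
By (H2$^*$) there is a continuous Hilbertian semi-norm $p$ such that $\Prob(\norm{X(\phi)}_T>1)\le\epsilon$ whenever $p(\phi)\le1$. Hence
\begin{equation}\label{eqTail}
\Prob\bigl(\norm{X(\phi)}_T>1\bigr)\le\epsilon+p(\phi)^2,\qquad\phi\in\Phi .
\end{equation}
Choose $q\ge p$ with $\norm{i_{p,q}}_{HS}^2\le\epsilon$. The event in \eqref{eqDomination} is measurable, since it suffices to test the rational combinations of a basis of $E$. By passing to an increasing union we may assume that $\dim E<\infty$.

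Let $r$ be a Euclidean norm on $E$ with $r\ge q$, let $\{e_j\}$ be an $r$-orthonormal basis, and let $\gamma$ be the standard Gaussian measure on $(E,r)$. The map $(E,r)\to\Phi_q$ is a contraction, so
\[
\int_E p^2\,d\gamma=\sum_j p(e_j)^2\le\norm{i_{p,q}}_{HS}^2\le\epsilon .
\]
Let $A_r$ be the event in \eqref{eqDomination} with $r$ in place of $q$. If $\omega\in A_r$, then for some $t\le T$ the linear functional $\phi\mapsto X_t(\phi)(\omega)$ has norm greater than $1$ on $(E,r)$. Under $\gamma$ it is a centered Gaussian variable of variance greater than $1$, so its modulus exceeds $1$ with $\gamma$-probability at least $1/4$. Fubini's theorem and \eqref{eqTail} give
\[
\tfrac14\,\Prob(A_r)\le(\Prob\otimes\gamma)\bigl\{(\omega,\phi):\norm{X(\phi)}_T(\omega)>1\bigr\}\le\epsilon+\int_E p^2\,d\gamma\le2\epsilon .
\]
Now take $r^2=q^2+k^{-1}\abs{\,\cdot\,}^2$, where $\abs{\,\cdot\,}$ is any Euclidean norm on $E$. As $k\to\infty$, the events $A_r$ increase to the event in \eqref{eqDomination}.
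\end{proof}

\begin{proof}[Proof of Theorem \ref{theoMain}]
Assume (H2$^*$). Let $q_n$ be given by Lemma \ref{lemmDomination} for $T=n$ and $\epsilon=2^{-n}$. Enlarging $q$ preserves \eqref{eqDomination}, so we may suppose that $q_n\le q_{n+1}$ and that $i_{q_n,q_{n+1}}$ is Hilbert--Schmidt. Let $\vartheta$ be the topology generated by $\{q_n\}$, let $D$ be a countable dense subset of $\Phi_\vartheta$, and let $E$ be its linear span.

\emph{Construction.} By the Borel--Cantelli lemma, for every $\omega$ in an event $\Omega_0$ of probability one there is $N(\omega)$ such that
\begin{equation}\label{eqPathwise}
\abs{X_t(\phi)(\omega)}\le q_n(\phi)\qquad\text{for all }n\ge N(\omega),\ t\le n,\ \phi\in E .
\end{equation}
For $\omega\in\Omega_0$, let $Y_t(\omega)$ be the unique $\vartheta$-continuous linear functional on $\Phi$ that agrees with $X_t(\cdot)(\omega)$ on $E$. Off $\Omega_0$, put $Y_t=0$.

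Given $\phi\in\Phi$, the same argument applies to $E+\R\phi$. So almost surely all the $X_t$ are $\vartheta$-continuous on $E+\R\phi$. They agree with the $Y_t$ on the dense subspace $E$, and hence at $\phi$. Thus a.s.\ $Y_t[\phi]=X_t(\phi)$ for all $t$.

\emph{Paths and measurability.} Let $K_n$ be the closed unit ball of $\Phi'_{q_n}$. Its inclusion in $\Phi'_{q_{n+1}}$ is given by a compact operator between Hilbert spaces, so $K_n$ is compact there. By \eqref{eqInclusions} it is compact in $\Dual$. The map
\[
\pi:\Dual\to\R^D,\qquad\pi f=(f[\phi])_{\phi\in D},
\]
is continuous and injective, so it maps $K_n$ homeomorphically onto a compact subset of $\R^D$.

Let $\omega\in\Omega_0$ and $n\ge N(\omega)$. By \eqref{eqPathwise}, $Y_t(\omega)\in K_n$ for $t\le n$. On $[0,n]$ the path $\pi Y_t(\omega)=(X_t(\phi)(\omega))_{\phi\in D}$ is continuous (resp.\ \cadlag) in $\R^D$, and hence in the closed set $\pi(K_n)$. Applying $\pi^{-1}$ and letting $n\to\infty$, we see that $t\mapsto Y_t(\omega)$ is continuous (resp.\ \cadlag) from $[0,\infty)$ into $\Dual$. Each $Y_t$ is Borel measurable, because for a closed set $C$ the sets $\pi(C\cap K_n)$ are compact and
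\[
\{Y_t\in C\}=\bigcup_n\{\pi Y_t\in\pi(C\cap K_n)\} .
\]
This proves (R). By \eqref{eqInclusions}, $Y$ is also a continuous (resp.\ \cadlag) process in $\Phi'_\beta$, and it is regular by construction.

\emph{Uniqueness.} Let $Z$ be another regular version with right-continuous paths. For fixed $t$, both $Y_t$ and $Z_t$ are a.s.\ continuous for a common countably Hilbertian topology. They agree a.s.\ on a countable set that is dense for this topology, so $Y_t=Z_t$ a.s. Taking $t$ rational and using right-continuity, we find that $Y$ and $Z$ are indistinguishable.

\emph{Necessity.} Assume (R). For almost every $\omega$, the family $\{Y_t(\omega):t\le T\}$ is pointwise bounded on the Fr\'{e}chet space $\Comp$, and so is equicontinuous by the Banach--Steinhaus theorem. If $\phi_k\to0$ in $\Phi_\vartheta$, it follows that a.s.\ $\norm{X(\phi_k)}_T=\sup_{t\le T}\abs{Y_t[\phi_k]}\to0$. Since $\vartheta$ is pseudo-metrizable and weaker than the topology of $\Phi$, this gives (H2$^*$).
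\end{proof}

\begin{rema}
As $K_n$ is compact in $\Phi'_{q_{n+1}}$, the same proof shows that for $n\ge N(\omega)$ the path of $Y$ on $[0,n]$ is continuous (resp.\ \cadlag) in that Hilbert space.
\end{rema}

We turn to the cases in which the original hypothesis is enough. An \emph{$F$-semi-norm} is a subadditive function $V\ge0$ such that $V(\lambda\phi)\le V(\phi)$ for $\abs{\lambda}\le1$ and $V(\phi/k)\to0$ as $k\to\infty$. Call a locally convex space \emph{ultrabarrelled} if every lower semicontinuous $F$-semi-norm on it is continuous at zero. The following facts are classical (see \cite{AEK}); we include the short proofs.

\begin{prop}\label{propUltrabarrelled}
Every locally convex Baire space is ultrabarrelled. Quotients, countable locally convex inductive limits and countable products of ultrabarrelled spaces are ultrabarrelled.
\end{prop}

\begin{proof}
Let $V$ be a lower semicontinuous $F$-semi-norm and let $\epsilon>0$. The set $\{V\le\epsilon\}$ is closed and its integer multiples cover the space. In a Baire space it therefore has an interior point, and then $\{V\le2\epsilon\}$ is a neighborhood of zero.

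Suppose the space carries the inductive topology of linear maps $u_k$, $k\ge1$, which are defined on ultrabarrelled spaces $E_k$ and whose ranges span it. This includes quotients. Choose convex balanced neighborhoods of zero $W_k\subseteq E_k$ on which $V\circ u_k\le2^{-k}\epsilon$. Then $\bigcup_m\sum_{k\le m}u_k(W_k)$ is a neighborhood of zero on which $V\le\epsilon$.

For a product $\prod_kE_k$, $V$ is continuous at zero on each factor. So it suffices to find $m$ such that $V\le\epsilon$ on $\prod_{k>m}E_k$. If there is none, pick $\phi_m\in\prod_{k>m}E_k$ with $V(\phi_m)>\epsilon$. Then $a\mapsto V(\sum_ma_m\phi_m)$ is a lower semicontinuous $F$-semi-norm on the Baire space $\R^{\N}$. It exceeds $\epsilon$ on the unit vectors, which tend to zero, and this contradicts the first part.
\end{proof}

\begin{coro}\label{coroOriginal}
All the conclusions of Theorem \ref{theoMain} hold in each of the following cases.
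\begin{enumerate}[label=\textup{(\arabic*)}]
\item The nuclear space $\Phi$ is ultrabarrelled, and \textup{(H2)} holds or merely each $X_t:\Phi\to L^0$ is continuous.
\item For each $T>0$ there is a countably Hilbertian topology $\theta$ such that the maps $X_t$, $t\le T$, extend continuously to $\widetilde{\Phi_\theta}$, and the extension still satisfies \textup{(H1)} on $[0,T]$.
\item \textup{(H2)} holds and each $X(\phi)$ has independent increments.
\end{enumerate}
\end{coro}

\begin{proof}
Condition (H2$^*$) says that for each $T$ the $F$-semi-norm
\[
V(\phi)=\Exp\bigl(1\wedge\norm{X(\phi)}_T\bigr)=\sup_{I\subseteq[0,T]\text{ finite}}\Exp\Bigl(1\wedge\max_{t\in I}\abs{X_t(\phi)}\Bigr)
\]
is continuous at zero. If each $X_t$ is continuous, then $V$ is a supremum of continuous functions and so is lower semicontinuous. This proves (1). The same argument on the Baire space $\widetilde{\Phi_\theta}$ proves (2).

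For (3) we use Etemadi's inequality \cite[Theorem 22.5]{Billingsley}: the partial sums $S_k$ of finitely many independent real variables satisfy $\Prob(\max_k\abs{S_k}\ge3a)\le3\max_k\Prob(\abs{S_k}\ge a)$. By right-continuity it gives
\[
\Prob\Bigl(\,\sup_{t\le T}\abs{X_t(\phi)-X_0(\phi)}>3a\Bigr)\le3\sup_{t\le T}\Prob\bigl(\abs{X_t(\phi)-X_0(\phi)}\ge a\bigr),\qquad a>0,
\]
so (H2) implies (H2$^*$).
\end{proof}

\begin{rema}
Case (1) gives \cite[Theorem 3.2]{FM}, as stated, for every space listed in \cite[Example 2.2]{FM}. Indeed $\mathscr S$, $\mathcal C^\infty$ and the spaces of holomorphic functions are Fr\'{e}chet, while $\mathscr D$ and $\mathscr S'$ are countable inductive limits of Fr\'{e}chet spaces. For an open set $G\subseteq\R^d$, the space $\mathscr D'(G)$ is a quotient of $(\mathscr S')^{\N}$. To see this, take $\chi_k\in\mathscr D(G)$ with locally finite supports and $\sum_k\chi_k^2=1$. The continuous map $(u_k)\mapsto\sum_k\chi_ku_k$ then has the continuous right inverse $u\mapsto(\chi_ku)$.
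\end{rema}

It remains to place the argument among the earlier ones. The hypothesis (H2$^*$) is not new. As recounted in \cite[Section 3]{FM}, Martias \cite{Martias} used it for $\Phi'$-valued processes with $\Phi$ separable. It is also the conclusion of \cite[Lemma 3.5]{FM}, and the remainder of the proof in \cite{FM} derives (R) from it.

That derivation, and its shortened form in \cite{FM2}, follow It\^{o} and Nawata. They estimate characteristic functions, orthogonalize a dense sequence for each semi-norm, and treat the kernels by a separate estimate. They then define a series in each of a sequence of Hilbert spaces, prove that its paths are regular, and patch the resulting processes together, first over $\Omega$ and then over time. None of these steps is needed here. The version is defined once, for all times, and one compactness argument gives continuity, left limits and measurability. We use neither the Minlos theorem, nor the It\^{o}--Nawata theorem, nor a closed graph theorem.

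The Gaussian--Fubini argument in Lemma \ref{lemmDomination} is that of Umemura's proof of the Minlos theorem \cite{Umemura}; see \cite[Section 1.2]{IKKM} for a recent account. Our observation is that it bounds a supremum of random functionals as easily as a single one, and that this bound makes the series construction unnecessary. The use of Baire category to pass from fixed times to the supremum goes back, in this context, at least to \cite{Mitoma}.

\section{Counterexamples under Equicontinuity at Fixed Times}\label{sectionCounter}

Condition (H2) looks at one deterministic time after another, so it can miss a singularity that occurs at a random time. Let $U$ be uniformly distributed on $[0,1]$ and put
\[
h_n(t)=\max\{0,\,1-n\abs{t-U}\},\qquad n\ge1,\ t\ge0 .
\]
These processes are continuous, take values in $[0,1]$, and satisfy $h_n(U)=1$. On the other hand, for all $t\ge0$ and $m\ge1$,
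\begin{equation}\label{eqBumps}
\Prob\bigl(h_n(t)\ne0\text{ for some }n>m\bigr)\le\Prob\bigl(\abs{t-U}<1/m\bigr)\le2/m .
\end{equation}

\begin{exam}\label{examSequences}
Let $\Phi$ be the space of finitely supported real sequences, with the Hilbertian semi-norms $p_m(\phi)=(\sum_{n\le m}\phi_n^2)^{1/2}$. It is Hausdorff, and it is nuclear because each $\Phi_{p_m}$ is finite-dimensional. Its unit vectors $e_n$ tend to zero. Define
\[
X_t(\phi)=\sum_{n\ge1}h_n(t)\,\phi_n .
\]
The sum is finite, so (H1) holds with continuous paths. By \eqref{eqBumps},
\[
\sup_{t\ge0}\Prob\bigl(\abs{X_t(\phi)}>\epsilon\bigr)\le2/m\qquad\text{whenever }\sum_{n\le m}\abs{\phi_n}\le\epsilon ,
\]
so (H2) holds.

Suppose that $Y$ is a $\Phi'$-valued version whose paths are right-continuous, even just for the weak$^*$ topology. Almost surely $Y_t[e_n]=h_n(t)$ for all $n$ and all rational $t$, and hence for all $n$ and all $t$. Taking $t=U$ gives $Y_U[e_n]=1$ for every $n$. This is impossible, since $Y_U\in\Phi'$ and $e_n\to0$. So $X$ has neither a continuous nor a \cadlag{} version in $\Phi'_\beta$.
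\end{exam}

This disproves \cite[Theorem 3.2]{FM}, and with it \cite[Theorem 3.2]{FM2}, which contains it as a special case. The faulty step is in the proof of \cite[Lemma 3.5]{FM}. There the maps $X_t$ are extended to a completion $\widetilde{\Phi_\theta}$, and the closed graph theorem is applied to the extension, regarded as a map into the continuous processes. But (H1) need not survive the completion. In Example \ref{examSequences} the completion is $\R^{\N}$, and at $\phi=(1,1,\dots)$ the extended process $\sum_nh_n(t)$ tends to infinity as $t\to U$. Corollary \ref{coroOriginal}(2) is the theorem with this tacit assumption made explicit.

One might hope to save the statement by requiring $\Phi$ itself to be complete, barrelled or ultrabornological. The next example has all three properties. The space is a convergence-free sequence space of the kind introduced by K\"{o}the and Toeplitz \cite{KT}.

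\begin{exam}\label{examTree}
Let $S$ be the set of finite binary words, and let $\abs{s}$ be the length of $s\in S$. A \emph{branch} is the set of initial segments of an infinite binary sequence. Let $\Phi$ be the space of functions $\phi:S\to\R$ whose support is covered by finitely many branches, and let $e_s$ be the indicator of $\{s\}$. Call $w:S\to[0,\infty)$ a \emph{weight} if its support meets every branch in a finite set. Give $\Phi$ the Hausdorff topology generated by the Hilbertian semi-norms
\[
p_w(\phi)=\Bigl(\sum_{s\in S}w(s)^2\phi(s)^2\Bigr)^{1/2},\qquad w\text{ a weight}.
\]
Note that $e_s\to0$ along every branch.

\emph{The space is nuclear.} If $w$ is a weight, so is $v(s)=2^{\abs{s}}w(s)$, and $\norm{i_{p_w,p_v}}_{HS}^2\le\sum_s4^{-\abs{s}}=2$.

\emph{The space is complete.} A Cauchy net $\{\phi_\alpha\}$ has a pointwise limit $\phi$, and $w\phi_\alpha\to w\phi$ in $\ell^2(S)$ for every weight $w$. It remains to show that the support $A$ of $\phi$ is covered by finitely many branches. Suppose not. Starting from the empty word, we can add one digit at a time so that the extensions in $A$ of the current word are never covered by finitely many branches. This produces a branch $b$ each of whose words has an extension in $A\setminus b$. So the words of $A$ leave $b$ at infinitely many different levels. Choosing one word for each such level gives an infinite set $C\subseteq A$ that meets every branch at most once. The weight equal to $1/\abs{\phi}$ on $C$ and to zero elsewhere has $w\phi\notin\ell^2(S)$, a contradiction.

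\emph{The space is ultrabornological, and hence barrelled.} For each branch $b$, the functions supported in $b$ form a copy of the Fr\'{e}chet space $\R^b$. Let $r$ be a semi-norm on $\Phi$ that is continuous on each $\R^b$. Then $r(e_s)=0$ for all but finitely many $s$ in any branch, so $w(s)=2^{\abs{s}}r(e_s)$ is a weight. Split $\phi\in\Phi$ into finitely many disjointly supported pieces, each carried by one branch. Continuity on each branch and the Cauchy--Schwarz inequality give
\[
r(\phi)\le\sum_s\abs{\phi(s)}\,r(e_s)\le\sqrt2\,p_w(\phi) .
\]
So $r$ is continuous. Thus $\Phi$ is the locally convex inductive limit of the Fr\'{e}chet spaces $\R^b$, and is therefore ultrabornological.

\emph{The process.} Let $B_n$ be the word formed by the first $n$ binary digits of $U$, and define
\[
X_t(\phi)=\sum_{n\ge1}h_n(t)\,\phi(B_n) .
\]
For fixed $\phi$, the random branch through the $B_n$ a.s.\ differs from the finitely many branches that carry $\phi$. So a.s.\ only finitely many $\phi(B_n)$ are nonzero, and (H1) holds with continuous paths. Condition (H2) follows from \eqref{eqBumps} as before, using the continuous semi-norm $\sum_{\abs{s}\le m}\abs{\phi(s)}$. Since $S$ is countable, a $\Phi'$-valued right-continuous version $Y$ would a.s.\ satisfy $Y_t[e_s]=X_t(e_s)$ for all $s$ and $t$. Then $Y_U[e_{B_n}]=1$ for every $n$, although $e_{B_n}\to0$. So there is no such version.
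\end{exam}

\begin{rema}
In Example \ref{examTree} each $X_t$ is a.s.\ a finite combination of point evaluations. It is thus a $\Phi'_\beta$-valued random variable whose law is carried by countably many finite-dimensional subspaces, and so is Radon. By Theorem \ref{theoMain}, (H2$^*$) fails. Hence the statements for ultrabornological spaces in \cite[Proposition 3.10, Corollaries 3.11 and 3.12]{FM} also fail. They rest on a closed graph theorem for locally convex inductive limits, applied to a target space that is not locally convex. Corollary \ref{coroOriginal}(1) is a valid substitute. We know of no earlier record of these counterexamples.
\end{rema}

\end{document}
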